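\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Neumann problem without supersolutions]{The Neumann problem for Monge-Amp\`ere type equations without supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Trudinger and Xiang obtained a global second derivative estimate for the Neumann problem for regular Monge-Amp\`ere type equations, assuming a uniformly $A$-convex domain, monotone data and an elliptic supersolution. We show that in dimension two the last two hypotheses can be removed, and that the convexity need not be uniform. In each dimension $n\ge3$ we show that the supersolution cannot be removed, and that the last two hypotheses can be replaced by a modulus of continuity $\omega$ for the gradient if and only if $\liminf_{r\to0}r^{2/n-1}\omega(r)=0$. We also extend the original estimate, in all dimensions, to concave nonlinear oblique boundary conditions.
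\end{abstract}

\maketitle

\section{Introduction}\label{S1}

This paper is concerned with second derivative bounds for the boundary value problem
\begin{align}
\det[D^2u-A(x,u,Du)]&=B(x,u,Du)&&\text{in }\Omega,\label{eq}\\
D_\nu u&=\varphi(x,u)&&\text{on }\partial\Omega.\label{neu}
\end{align}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded domain with inner unit normal $\nu$. The symmetric matrix $A$ and the positive scalar $B$ are functions of $(x,z,p)\in\bar\Omega\times\R\times\R^n$. A function $u$ is \emph{elliptic} if $Mu:=D^2u-A(\cdot,u,Du)>0$. The matrix $A$ is \emph{regular} if it satisfies the weak form \cite{TW} of the Ma-Trudinger-Wang condition \cite{MTW},
\begin{equation}\label{reg}
D^2_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge0\quad\text{whenever }\xi\perp\eta.
\end{equation}
Monotonicity of $A$, $B$ and $\varphi$ always refers to the variable $z$.

We use two notions of domain convexity from \cite{JTX}. Put
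\[
\K_{ij}(x,z,p)=D_i\nu_j(x)-D_{p_k}A_{ij}(x,z,p)\nu_k(x),
\]
and let $\tau$ range over the unit tangent vectors at $x\in\partial\Omega$. The domain is \emph{$A$-convex with respect to $\varphi$ and $u$} if
\begin{equation}\label{weak}
\K_{ij}(x,u(x),p)\tau_i\tau_j\le0\quad\text{whenever }p\cdot\nu\ge\varphi(x,u(x)).
\end{equation}
It is \emph{uniformly $A$-convex with respect to $u$} if, for some $\delta_0>0$,
\begin{equation}\label{unif}
\K_{ij}(x,u(x),Du(x))\tau_i\tau_j\le-\delta_0.
\end{equation}

The main theorem of Jiang, Trudinger and Xiang \cite[Theorem 1.1]{JTX} bounds $D^2u$ in terms of $|u|_{1;\Omega}$ for regular $A$. It assumes \eqref{unif}, that $A,B,\varphi$ are non-decreasing, and that \eqref{eq} has an elliptic supersolution satisfying \eqref{neu}. As they point out, the supersolution is what separates their result from a full extension of the estimate of Lions, Trudinger and Urbas \cite{LTU}. Our main result assumes neither a supersolution nor any monotonicity.

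\begin{Theorem}\label{T1}
Let $\Omega\in C^{3,1}$, $\varphi\in C^{2,1}(\partial\Omega\times\R)$ and $A,B\in C^2(\bar\Omega\times\R\times\R^n)$, with $A$ regular and $B>0$. Let $u\in C^4(\Omega)\cap C^3(\bar\Omega)$ be an elliptic solution of \eqref{eq}-\eqref{neu}. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $n=2$, and $\Omega$ satisfies either \eqref{weak} or \eqref{unif};
\item[(ii)] $n\ge3$, $\Omega$ satisfies \eqref{unif}, and $|Du(x)-Du(y)|\le\omega(|x-y|)$ in $\bar\Omega$ for a non-decreasing function $\omega$ with
\begin{equation}\label{mod}
\liminf_{r\to0}\ r^{\frac2n-1}\omega(r)=0.
\end{equation}
\end{itemize}
Then
\begin{equation}\label{main}
\sup_\Omega|D^2u|\le C,
\end{equation}
where $C$ depends only on $n,\Omega,A,B,\varphi$ and $|u|_{1;\Omega}$, on $\delta_0$ when \eqref{unif} is used, and on $\omega$ in case {\rm(ii)}.
\end{Theorem}

The functions $A,B,\varphi$ enter $C$ only through their norms, and a positive lower bound for $B$, on a compact set determined by $\Omega$ and $|u|_{1;\Omega}$. Case (ii) applies in particular to solutions bounded in $C^{1,\alpha}(\bar\Omega)$ for some $\alpha>1-2/n$.

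Case (i) gives an existence theorem in which a supersolution serves only to bound $u$ from above. It need not be elliptic, and will often be a constant. For the gradient bound we assume, as in \cite{JTX}, that
\begin{equation}\label{QS}
A(x,z,p)\ge-\mu_0(1+|p|^2)I,
\end{equation}
where $\mu_0$ may depend on a bound for $|z|$.

\begin{Theorem}\label{T2}
Let $n=2$ and let $\Omega,A,B,\varphi$ be of class $C^\infty$. Assume that $A$ is regular and satisfies \eqref{QS}, that $A$ and $B>0$ are non-decreasing, and that $\varphi_z>0$. Suppose that $\underline u\in C^\infty(\bar\Omega)$ is elliptic, that $\bar u\in C^2(\bar\Omega)$, and that
\begin{align*}
\det M\underline u&\ge B(\cdot,\underline u,D\underline u)\ \text{ in }\Omega,& D_\nu\underline u&\ge\varphi(\cdot,\underline u)\ \text{ on }\partial\Omega,\\
\det M\bar u&\le B(\cdot,\bar u,D\bar u)\ \text{ where }M\bar u>0,& D_\nu\bar u&\le\varphi(\cdot,\bar u)\ \text{ on }\partial\Omega.
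\end{align*}
Suppose also that $\K_{ij}(x,z,p)\tau_i\tau_j\le0$ on $\partial\Omega$ whenever $\underline u(x)\le z\le\bar u(x)$ and $p\cdot\nu\ge\varphi(x,z)$. Then \eqref{eq}-\eqref{neu} has exactly one elliptic solution in $C^\infty(\bar\Omega)$.
\end{Theorem}

Our third result shows that the restriction to $n=2$ in these statements, and the condition \eqref{mod}, are both necessary.

\begin{Theorem}\label{T3}
Let $n\ge3$ and $\Omega=B_{1/2}(0)$. There exist a smooth matrix $A(x,p)$, linear in $p$ and with $\K_{ij}\tau_i\tau_j\equiv-2$, smooth positive functions $B(x)$ on $\bar\Omega$ and $\gamma(x)$ on $\partial\Omega$, and a sequence $\psi_j\to\psi$ in $C^\infty(\partial\Omega)$, with the following properties.
\begin{itemize}
\item[(a)] For $\varphi=\gamma z+\psi_j$, the problem \eqref{eq}-\eqref{neu} has an elliptic solution $u_j\in C^\infty(\bar\Omega)$. These solutions are bounded in $C^{1,1-2/n}(\bar\Omega)$, but $|D^2u_j(0)|\to\infty$.
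\item[(b)] For $\varphi=\gamma z+\psi$, every hypothesis of Theorem \ref{T2} other than $n=2$ holds, but there is no elliptic solution in $C^2(\Omega)\cap C^1(\bar\Omega)$.
\end{itemize}
\end{Theorem}

If \eqref{mod} fails, then $\omega(r)\ge cr^{1-2/n}$ on $(0,1]$. For a small fixed $t>0$ the gradients of all the functions $tu_j$ then have modulus $\omega$, and $tu_j$ solves the problem with data $A$, $t^nB$ and $\gamma z+t\psi_j$. Hence Theorem \ref{T1}(ii) is true for a modulus $\omega$ if and only if \eqref{mod} holds. In case (i), the convexity hypothesis cannot simply be omitted: the radial functions with $u_r=(r^2-1+\epsilon)^{1/2}$ solve $\det D^2u=1$ in the annulus $1<r<2$, have locally constant Neumann data, and have $u_{rr}(1)=\epsilon^{-1/2}$. We do not know whether \eqref{unif} can be replaced by \eqref{weak} when $n\ge3$.

We now describe the closest earlier work. Jiang and Trudinger \cite{JT3} corrected the proof in \cite{JTX} and formulated the estimate under a barrier hypothesis for the linearized operator. For oblique conditions they proved second derivative bounds when $A$ is strictly regular \cite{JT1}. For regular $A$ they needed an admissible function, together with either a uniformly concave boundary operator or sufficiently strong monotonicity \cite{JT2}. For $A=0$, the planar oblique problem was studied by Urbas \cite{U87,U95}, Wang \cite{Wa}, and Jian and Tu \cite{JiTu}, and the planar interior estimate is due to Heinz \cite{He}. Also for $A=0$, the exponent $1-2/n$ is the threshold for interior regularity, by Pogorelov's example \cite{Po} and the results of Urbas \cite{U88} and Caffarelli \cite{Ca}. A recent result of Lyu \cite[Proposition 3.1]{Ly} on Hessian equations gives, for $\det D^2u=f(x)$ with Neumann or Robin conditions, a global Hessian bound from a $C^{1,\alpha}$ bound with $\alpha>1-1/n$. It allows non-convex domains and less smooth data than ours.

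The main idea of this paper is that the solution supplies its own barrier. By \eqref{reg}, suitable averages of $u$ are elliptic, with an ellipticity constant much larger than their distance from $u$. They can therefore be perturbed into local comparison functions for a Pogorelov type estimate. Under \eqref{mod}, an average at one scale suffices. The plane is a borderline case, and there we combine $N$ scales, gaining a factor $N^2$ against errors of order $N$.

Section \ref{S2} contains the proof of Theorem \ref{T1}, and Section \ref{S3} those of Theorems \ref{T2} and \ref{T3}. In Section \ref{S4} we give the corresponding results for nonlinear oblique conditions. They contain \cite[Theorem 1.1]{JTX} in every dimension.

\section{Second derivative estimates}\label{S2}

Throughout this section $\Omega,A,B,u$ have the smoothness stated in Theorem \ref{T1}, $A$ is regular, and $u$ is an elliptic solution of \eqref{eq}. With Section \ref{S4} in mind, we allow the boundary condition
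\begin{equation}\label{obl}
G(x,u,Du)=0\quad\text{on }\partial\Omega,
\end{equation}
where
\begin{equation}\label{G}
G\in C^{2,1}(\partial\Omega\times\R\times\R^n),\qquad G_p\cdot\nu>0,\qquad G_{pp}\le0.
\end{equation}
The Neumann case is $G=p\cdot\nu-\varphi$. In general, the inequality in \eqref{weak} is required whenever $G(x,u(x),p)\ge0$. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, depend on the \emph{data}. By this we mean $n,\Omega,|u|_{1;\Omega}$, $\delta_0$ if present, the local norms of $A,B,G$, and local lower bounds for $B$ and $G_p\cdot\nu$.

Let $d$ be the distance to $\partial\Omega$. In a fixed collar $\{d\le d_0\}$, let $\bar x$ be the boundary point nearest to $x$, and set $\nu=Dd$ and $G(x,z,p)=G(\bar x,z,p)$. We write $w=Mu$, $(w^{ij})=w^{-1}$, $w_{\xi\eta}=w_{ij}\xi_i\eta_j$, $u_{\xi\eta}=u_{ij}\xi_i\eta_j$, and so on, and
\[
\T=\tr w^{-1},\qquad \W=\tr w,\qquad \|X\|^2=w^{ij}X_iX_j.
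\]
Since $\det w\asymp1$,
\begin{equation}\label{TWbd}
\T\ge c,\qquad c\le\W\le C\T^{n-1},\qquad |D^2u|\le C\W.
\end{equation}

Let $\xi$ be a unit vector. Splitting $\eta$ into its components along and orthogonal to $\xi$, we obtain from \eqref{reg}
\begin{equation}\label{reg2}
D^2_{p_kp_l}A_{\xi\xi}\,\eta_k\eta_l\ge-C|\eta||\xi\cdot\eta|.
\end{equation}
By Taylor's formula it follows that, for bounded arguments,
\begin{equation}\label{tay}
A_{\xi\xi}(x,z,p+\eta)\ge A_{\xi\xi}(x,z,p)+D_pA_{\xi\xi}(x,z,p)\cdot\eta-C|\eta||\xi\cdot\eta|.
\end{equation}

We use the linearized operator
\[
\LL=w^{ij}(D_{ij}-D_{p_k}A_{ij}D_k)-(D_{p_k}\log B)D_k.
\]
One differentiation of $\log\det w=\log B$ gives $\LL u_k=O(\T)$. For a $C^2$ function $f(x,z,p)$, write $f[u]=f(\cdot,u,Du)$. The chain rule and $D^2u=w+O(1)$ give
\begin{equation}\label{chain}
Df[u]=wf_p+O(1),\qquad \LL f[u]=f_{p_kp_l}w_{kl}+O(\T).
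\end{equation}
In particular $\|Df[u]\|^2\le C(\T+\W)$. Two differentiations in a fixed unit direction $\xi$ give, with $S=D_\xi w$,
\[
\LL u_{\xi\xi}=w^{ik}w^{jl}S_{ij}S_{kl}+w^{ij}D^2_{p_kp_l}A_{ij}\,u_{k\xi}u_{l\xi}+O(\T\W+\W^2).
\]
In coordinates diagonalizing $w$, \eqref{reg2} bounds the second term from below by $-C\W\sum_iw^{ii}|u_{i\xi}|\ge-C\W\T$. Thus
\begin{equation}\label{twice}
\LL u_{\xi\xi}\ge w^{ik}w^{jl}S_{ij}S_{kl}-C\W(\T+\W).
\end{equation}

In the collar put $h=G[u]$, and define the following $C^{1,1}$ vector functions of $(x,z,p)$:
\[
\beta=\frac{G_p}{G_p\cdot\nu},\qquad b=-\frac{G_x+G_zp}{G_p\cdot\nu}.
\]
They will be evaluated at $(x,u,Du)$. For any $\xi$, the vector $\xi'=\xi-(\xi\cdot\nu)\beta$ is orthogonal to $\nu$. Tangential differentiation of $h=0$ gives $u_{\tau\beta}=\tau\cdot b$ on $\partial\Omega$. Hence, on $\partial\Omega$,
\begin{gather}
u_{\xi\xi}-2(\xi\cdot\nu)\,\xi'\cdot b=u_{\xi'\xi'}+(\xi\cdot\nu)^2u_{\beta\beta},\label{split}\\
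D^2u\,\beta=w_{\beta\beta}\,\nu+O(1).\label{mixed}
\end{gather}
We also have $h_{\tau\tau}=d_{\tau\tau}D_\nu h=O(\W)$ there, while the chain rule gives $h_{\tau\tau}=G_{p_k}u_{k\tau\tau}+G_{p_kp_l}u_{k\tau}u_{l\tau}+O(\W)$. The concavity of $G$ therefore yields
\begin{equation}\label{third}
u_{\tau\tau\beta}\ge-C\W\quad\text{on }\partial\Omega.
\end{equation}

\subsection*{The double oblique derivative}

Part (a) of the next lemma follows the barrier arguments of \cite{TW,JTX,JT3}. We include the proof because \eqref{unif} involves only the boundary values of $Du$.

\begin{Lemma}\label{Lnn}
{\rm(a)} If \eqref{unif} holds, then $w_{\beta\beta}\le C\Theta$ on $\partial\Omega$. Here $\Theta=1$ if $G$ is affine in $p$ or $n=2$, and $\Theta=1+\sup_\Omega\W^{\frac{n-2}{n-1}}$ otherwise.

{\rm(b)} If $n=2$ and \eqref{weak} holds, then $w_{\beta\beta}\le C$ on $\partial\Omega$.
\end{Lemma}

\begin{proof}
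By \eqref{chain}, $D_\beta h=(G_p\cdot\nu)w_{\beta\beta}+O(1)$. So it suffices to prove $h\le C\Theta d$ near $\partial\Omega$. From \eqref{TWbd} and \eqref{chain} we have $\LL h\ge-C\Theta\T$, and clearly $\LL d=w^{ij}\K_{ij}[u]+O(1)$. At a point where $Dh=q\nu$ with $q>0$, \eqref{chain} also gives
\begin{equation}\label{crit}
wG_p=q\nu+O(1),\qquad q\le C\W,\qquad q|w^{-1}\nu|\le C\T.
\end{equation}

(a) We first carry \eqref{unif} over to nearby interior points where $h>0$. Since $D^2u\ge-CI$ and $|Du|\le C$,
\[
u(y)\ge u(x)+Du(x)\cdot(y-x)-C_1|y-x|^2\qquad(x,y\in\bar\Omega).
\]
For nearby points this follows by integrating along a segment in a coordinate chart, and for distant points it is trivial. Given $x$ in the collar with $h(x)>0$, let $y$ minimize
\[
u(y)-u(x)-Du(x)\cdot(y-x)+(C_1+1)|y-x|^2
\]
over $\partial\Omega$. Comparison with $\bar x$ gives $|y-x|^2\le Cd$, where $d=d(x)$. The first order condition at $y$ gives
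\[
Du(x)=Du(y)+t\nu(y)+O(\sqrt d),\qquad |t|\le C.
\]
As $h(x)>0=h(y)$, obliqueness forces $t\ge-C\sqrt d$, so we may take $t\ge0$ in this formula. By \eqref{reg}, $\K_{\tau\tau}(y,z,p+t\nu)$ is non-increasing in $t$. Therefore $\K_{\tau\tau}[u](x)\le-\delta_0+C\sqrt d$ for unit vectors $\tau\perp\nu(x)$. For a small controlled $d_1$ it follows that
\[
\K[u]\le-\tfrac14\delta_0I+C\nu\otimes\nu\quad\text{in }\{h>0,\ d<d_1\}.
\]

Take $q$ so large that $h-qd<0$ on $\{d=d_1\}$. If $h-qd$ has a positive maximum in $\{0<d<d_1\}$, then \eqref{crit} holds there, and
\[
0\ge\LL(h-qd)\ge\tfrac14q\delta_0\T-C\Theta\T-Cq,\qquad \T\ge cq^{\frac1{n-1}}.
\]
This is impossible if $q$ is a large multiple of $\Theta$.

(b) Now $\T\asymp\W$. Consider $e^{Kh}-1-\Lambda d$, where $K\ge1$, and $\Lambda$ will be chosen large after $K$. This function vanishes on $\partial\Omega$ and is negative on $\{d=d_0\}$. Suppose that it has a positive maximum at $x$. Then $h>0$ and $Dh=q\nu$ at $x$, where $q=\Lambda/(Ke^{Kh})$ is as large as we please and $qd\le1$. Moreover
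\begin{equation}\label{2dmax}
0\ge\LL h+K\|Dh\|^2-q\LL d.
\end{equation}
By obliqueness, $G(\bar x,u(\bar x),Du(x)+Cd\nu)\ge0$ for a suitable $C$. So \eqref{weak} gives $\K_{\tau\tau}[u](x)\le Cd$, and by \eqref{crit},
\[
q\LL d\le Cq(d\T+|w^{-1}\nu|+1)\le C(\T+q).
\]
Again by \eqref{crit}, $w_{\beta\beta}\asymp q$ and $|w_{\tau\beta}|\le C$. Since $w_{\tau\tau}w_{\beta\beta}-w_{\tau\beta}^2=B$, we find $w_{\tau\tau}\le C$, and hence $\T\le Cq$. Finally, $\|Dh\|^2\ge(D_\beta h)^2/w_{\beta\beta}\ge cq$. Thus \eqref{2dmax} gives $0\ge(cK-C)q$, with $c,C$ independent of $K$. This is false for large $K$. Consequently $Kh\le e^{Kh}-1\le\Lambda d$ in the collar.
\end{proof}

\subsection*{A Pogorelov type estimate up to the boundary}

As in \cite{JT2}, write
\[
M_uv=D^2v-A(\cdot,u,Dv).
\]
The next lemma combines several known devices: the treatment of mixed derivatives in \cite{LTU}, the interior calculation of \cite{TW}, the exponential barrier of \cite{JTY}, and the cut-off method of \cite{Po,CW,LiuT,Tr}. We use one function as both barrier and cut-off, and allow its support to meet $\partial\Omega$.

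\begin{Lemma}\label{Lpog}
Let $U$ be relatively open in $\bar\Omega$, let $\delta>0$, and let $v\in C^2(\bar U)$ satisfy
\begin{equation}\label{comp}
M_uv\ge\delta I\ \text{ in }U,\qquad G(\cdot,u,Dv)\ge\delta\ \text{ on }U\cap\partial\Omega.
\end{equation}
Then there are $m$ and $C$, depending only on the data, $\delta$ and $|v|_{1;U}$, such that
\[
\sup_U\,(v-u)_+^m\W\le C\Big(1+\sup_{U\cap\partial\Omega}w_{\beta\beta}+\sup_{\bar U\setminus U}(v-u)_+^m\W\Big).
\]
A supremum over the empty set is taken to be zero.
\end{Lemma}

\begin{proof}
Constants in this proof may also depend on $\delta$ and $|v|_{1;U}$. Put $\zeta=v-u$. Applying \eqref{tay} to the eigenvectors of $w$, we obtain
\[
\LL\zeta\ge\delta\T-C-C\sqrt\T\,\|D\zeta\|\ge\tfrac12\delta\T-C-K\|D\zeta\|^2
\]
for a controlled $K\ge1$. On $U\cap\partial\Omega$, concavity gives $G_p\cdot D\zeta\ge G(\cdot,u,Dv)\ge\delta$. Let $\Phi=e^{K\zeta}-1$. At points where $\Phi>0$ and $\W$, hence $\T$, is large, we then have
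\begin{equation}\label{Phi}
\frac{\LL\Phi}{\Phi}\ge\frac\delta4\T\ \text{ in }U\cap\Omega,\qquad \frac{D_\beta\Phi}{\Phi}\ge c\ \text{ on }U\cap\partial\Omega.
\end{equation}

Fix a cut-off $0\le\chi\le1$, supported in the collar and equal to $1$ near $\partial\Omega$. Let
\[
P=\tfrac12|Du|^2+(1+\sup|Du|)\,\chi\,\nu\cdot Du.
\]
By \eqref{chain} and \eqref{mixed},
\begin{equation}\label{P}
\LL P\ge\W-C\T\ \text{ in }\Omega,\qquad D_\beta P\ge w_{\beta\beta}-C\ \text{ on }\partial\Omega.
\end{equation}
Define two quadratic forms by
\begin{align*}
g(\xi)&=\chi\big(|\xi'|^2+(\xi\cdot\nu)^2\big)+(1-\chi)|\xi|^2,\\
\mu(\xi)&=u_{\xi\xi}-2\chi(\xi\cdot\nu)\,\xi'\cdot b+C_0g(\xi).
\end{align*}
We have $g(\xi)\asymp|\xi|^2$, and we fix $C_0$ so that $w_{\xi\xi}\le\mu(\xi)\le w_{\xi\xi}+C|\xi|^2$. Then $\lambda=\max_{|\xi|=1}\mu(\xi)/g(\xi)\asymp\W$.

Let $\lambda e^{\alpha P}\Phi_+^m$ attain its maximum over $\bar U$ at $x_0$. The constants $\alpha\ge2$ and $m\ge\alpha^2$ are to be chosen, and until then $c,C$ do not depend on them. We may assume that $x_0\in U$, that $\Phi(x_0)>0$ and that $\W(x_0)$ is large, since otherwise the lemma follows at once. Fix a unit vector $\xi$ realizing $\lambda(x_0)$, and write $\mu=\mu(\xi)$, $g=g(\xi)$. Then
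\[
H=\log\mu-\log g+\alpha P+m\log\Phi
\]
has a local maximum at $x_0$, where $\mu\asymp w_{\xi\xi}\asymp\W$.

Both $\mu-u_{\xi\xi}$ and $g$ are $C^{1,1}$ functions of $(x,u,Du)$. We replace them by quadratic polynomials in these variables, with bounded coefficients, touching them at $(x_0,u(x_0),Du(x_0))$ from below and from above respectively. The local maximum is preserved, and \eqref{chain} now applies to both.

\textbf{Case 1:} $x_0\in\Omega$. Choose a $w(x_0)$-orthonormal basis $e_1,\dots,e_n$ with $e_1=\xi/\sqrt{w_{\xi\xi}}$, and write $X_a=X\cdot e_a$ for any vector $X$. Then
\[
\|X\|^2=\sum X_a^2,\qquad \sum|e_a|^2=\T,\qquad |e_1|^2\le C/\W.
\]
Let $X=D\log\mu$. Since $S\xi=Du_{\xi\xi}+O(\W)$, we have $S\xi=\mu(X+E)$ with $|E|\le C$. As $\mu\ge w_{\xi\xi}$,
\[
\frac1\mu w^{ik}w^{jl}S_{ij}S_{kl}=\frac1\mu\sum_{a,a'}S(e_a,e_{a'})^2\ge(X_1+E_1)^2+2\sum_{a>1}(X_a+E_a)^2.
\]
Together with \eqref{chain} and \eqref{twice}, this gives
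\begin{equation}\label{logmu}
\LL\log\mu\ge\frac12\sum_{a>1}X_a^2-\frac{C|X|}{\W}-C(\T+\W).
\end{equation}
From $DH=0$ we have $X=-mY-Z$, where $Y=D\log\Phi$ and $Z=\alpha DP-D\log g$. These vectors satisfy
\[
|Y|\le C/\Phi,\qquad |Z|\le C\alpha\W,\qquad \|Z\|^2\le C\alpha^2(\T+\W).
\]
Because $m\ge\alpha^2\ge4$ and $\Phi\le C$, it follows that
\begin{align*}
m\|Y\|^2&\le\frac2m\sum_{a>1}(X_a^2+Z_a^2)+mY_1^2\le\frac12\sum_{a>1}X_a^2+C(\T+\W)+\frac{Cm}{\Phi^2\W},\\
\frac{|X|}\W&\le C\alpha+\frac{Cm}{\Phi^2\W}.
\end{align*}
Combining these with \eqref{Phi}, \eqref{P} and \eqref{logmu}, we arrive at
\[
0\ge\LL H\ge(\alpha-C)\W+\Big(\frac{m\delta}4-C\alpha\Big)\T-\frac{Cm}{\Phi^2\W}.
\]
Taking first $\alpha$ and then $m$ large, we obtain $\Phi\W\le C$ at $x_0$, and the lemma follows.

\textbf{Case 2:} $x_0\in\partial\Omega$. By \eqref{split},
\[
\lambda(x_0)=C_0+\max\{\max_\tau u_{\tau\tau},\,u_{\beta\beta}\}.
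\]
If $\lambda(x_0)=C_0+u_{\beta\beta}$, the lemma follows. Otherwise $\xi$ is tangential. Then \eqref{mixed}, \eqref{third}, \eqref{Phi} and \eqref{P} give
\[
0\ge D_\beta H\ge-C(1+w_{\beta\beta})+\alpha(w_{\beta\beta}-C)+cm.
\]
This is a contradiction if first $\alpha$ and then $m$ are taken large.
\end{proof}

\subsection*{Averages of the solution}

We now construct comparison functions for Lemma \ref{Lpog}. Let $k=n$ or $k=n-1$, identify $\R^k$ with $\R^k\times\{0\}\subset\R^n$, and mark the upper left $k\times k$ block of a matrix with a prime. The case $k=n-1$ will be used on a flattened piece of $\partial\Omega$.

Fix $r>0$ and an integer $N\ge0$, and let $r_j=2^jr$. For $x\in\R^k$, let $\av f_j(x)$ be the mean of $f$ over the $k$-dimensional ball $\Delta_j$ of radius $r_j$ about $x$. Set
\[
\av f=\sum_{j=0}^Nc_j\av f_j,\qquad c_j=2^{-j}\Big/\sum_{i=0}^N2^{-i}.
\]
This is a convolution with an even probability density, and $\sum c_jr_j\le(N+1)r$.

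\begin{Lemma}\label{Lav}
Suppose that $|Du-Du(x)|\le\theta$ on $\Delta_N$, where $r_N\le\theta\le C$, and put $\epsilon=(N+1)r\theta$. Then at $x$,
\begin{gather}
|\av u-u|\le\epsilon,\qquad \av{\tr w'}_j\le C\theta/r_j,\label{av1}\\
\av{D^2u}'-A'(x,u,\av{Du})\ge\tfrac12\av{w'}-C\epsilon I.\label{av2}
\end{gather}
If $\Delta_N\subset\partial\Omega$, then also
\begin{equation}\label{av3}
G(x,u,\av{Du})\ge-C\epsilon.
\end{equation}
The only properties of $A$ needed here are $A\in C^{1,1}$ and \eqref{tay}.
\end{Lemma}

\begin{proof}
On $\Delta_j$ we have $|u(y)-u(x)-Du(x)\cdot(y-x)|\le r_j\theta$, which gives the first bound in \eqref{av1}. The second follows from the divergence theorem in $\Delta_j$, applied to the first $k$ components of $Du-Du(x)$, because $A$ is bounded and $r_j\le\theta$.

For $f\in C^{1,1}$ and $y\in\Delta_j$,
\[
f[u](y)-f(x,u(x),Du(y))=(f_x+f_zDu(x))\cdot(y-x)+O(r_j\theta),
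\]
where $f_x,f_z$ are evaluated at $(x,u(x),Du(x))$. The linear term has mean zero, so
\begin{equation}\label{freeze}
\av{f[u]}=\av{f(x,u(x),Du(\cdot))}+O(\epsilon).
\end{equation}
Taking $f=G$ and using Jensen's inequality, we obtain \eqref{av3}.

Next let $\xi\in\R^k$ be a unit vector and take $f=A_{\xi\xi}$. All means below are centred at $x$. Apply \eqref{tay} with $p=\av{Du}$ and $\eta=Du(y)-p$. Since $\av\eta=0$ and $|\eta|\le2\theta$, \eqref{freeze} gives
\begin{equation}\label{av4}
\av{u_{\xi\xi}}-A_{\xi\xi}(x,u,\av{Du})\ge\av{w_{\xi\xi}}-C\epsilon-C\theta\av{|u_\xi-\av{u_\xi}|}.
\end{equation}
To estimate the last term, let $a_j=\av{|u_\xi-\av{u_\xi}_j|}_j$. By the Poincar\'e inequality, the inequality $|w'\xi|^2\le w_{\xi\xi}\tr w'$, and \eqref{av1},
\[
a_j\le Cr_j\av{1+|w'\xi|}_j\le Cr_j+C\big(r_j\theta\av{w_{\xi\xi}}_j\big)^{1/2}.
\]
Also $|\av{u_\xi}_j-\av{u_\xi}_{j-1}|\le2^ka_j$. As the weights are geometric,
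\[
\av{|u_\xi-\av{u_\xi}|}\le2\av{|u_\xi-\av{u_\xi}_0|}\le C\sum_jc_j\sum_{i\le j}a_i\le C\sum_ic_ia_i.
\]
By Cauchy's inequality, the last term in \eqref{av4} is therefore bounded in absolute value by
\[
\tfrac12\av{w_{\xi\xi}}+C(\theta+\theta^3)\sum c_jr_j\le\tfrac12\av{w_{\xi\xi}}+C\epsilon.
\]
This proves \eqref{av2}.
\end{proof}

If $N=0$ and $\det w'\ge c$ on $\Delta_0$, then $\det\av{w'}\ge c$, by the concavity of $\det^{1/k}$. The trace bound in \eqref{av1} then gives
\begin{equation}\label{one}
\av{w'}\ge c\,(r/\theta)^{k-1}I.
\end{equation}

\begin{Lemma}\label{Lint}
Suppose that $n=2$, or that $Du$ has a modulus of continuity $\omega$ satisfying \eqref{mod}. If $B_{2R}(x_0)\subset\Omega$ and $R\le1$, then $\W(x_0)$ is bounded in terms of the data, $R$ and, when $n\ge3$, $\omega$.
\end{Lemma}

\begin{proof}
Take $k=n$. We claim that $r,N,\theta$ can be chosen, independently of $u$ and with $r_N\le R$, so that
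\begin{equation}\label{gain}
\av w\ge\kappa I\ \text{ in }\bar B_R(x_0),\qquad 0<\kappa\le1,
\end{equation}
with $\epsilon/\kappa$ as small as we please.

If $n\ge3$, take $N=0$ and $\theta=\omega(r)+r$. By \eqref{one} we may take $\kappa=c(r/\theta)^{n-1}$. Then $\epsilon/\kappa=C(r^{2/n-1}\theta)^n$, and the claim follows from \eqref{mod}.

If $n=2$, take $\theta=1+2\sup|Du|$ and $r=2^{-N}R$ with $N$ large. For unit vectors $\xi,e$ and $x\in\bar B_R(x_0)$ we have
\[
w_{\xi\xi}w_{ee}\ge B\det(\xi,e)^2,\qquad \int_r^Rw_{ee}(x+\rho e)\,d\rho\le C,
\]
the latter because $Du$ and $A$ are bounded. Since $\int_r^Rd\rho/\rho=N\log2$, the Cauchy-Schwarz inequality gives
\[
\int_r^Rw_{\xi\xi}(x+\rho e)\frac{d\rho}{\rho^2}\ge cN^2\det(\xi,e)^2.
\]
For $r\le\rho<R$, the density defining $\av\cdot$ is at least $cr/\rho^3$ at distance $\rho$ from the centre. To see this, keep only the term with $r_j/2\le\rho<r_j$. In polar coordinates we now obtain
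\[
\av{w_{\xi\xi}}(x)\ge cr\int_{S^1}\int_r^Rw_{\xi\xi}(x+\rho e)\frac{d\rho}{\rho^2}\,de\ge cN^2r.
\]
So we may take $\kappa=cN^2r$. Then $\epsilon/\kappa\le C/N$, which proves the claim.

Now put
\[
v=\av u+\sigma\big(\tfrac12R^2-|x-x_0|^2\big),\qquad \sigma=c_*\kappa.
\]
By \eqref{av2} and \eqref{gain}, $M_uv\ge(\frac12\kappa-C\epsilon-C\sigma)I$ in $B_R(x_0)$. Fix $c_*$ small, and then use the claim to arrange $\epsilon\le\sigma R^2/4$. Then $M_uv\ge\frac14\kappa I$. By \eqref{av1}, $v<u$ on $\partial B_R(x_0)$ and $(v-u)(x_0)\ge\sigma R^2/4$. Lemma \ref{Lpog} with $U=B_R(x_0)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{Lnn} gives
\begin{equation}\label{nn}
w_{\beta\beta}\le C\quad\text{on }\partial\Omega.
\end{equation}
The rest of the proof applies to any $G$ satisfying \eqref{G} for which \eqref{nn} is known. By Lemma \ref{Lint}, it is enough to bound $\W$ in a neighbourhood of controlled size of each boundary point.

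Flatten the boundary near such a point by a $C^{3,1}$ change of variables. The point becomes the origin, and a neighbourhood of it in $\bar\Omega$ becomes $\{|x'|\le2R,\ 0\le x_n\le R\}$, where $R\le1$ depends only on $\Omega$. The matrices $Mu$ and $M_uv$ transform as bilinear forms, provided that $A$ is replaced by its pull-back plus a term linear in $p$ with $C^{1,1}$ coefficients. The new $A$ is $C^{1,1}$ and satisfies \eqref{tay}, and the new $G$ is concave and oblique. We keep the same notation.

On $\{x_n=0\}$, Fischer's determinant inequality in the basis formed by the tangential coordinate vectors and $\beta$ gives $w_{\beta\beta}\det w'\ge c\det w$. Hence $\det w'\ge c$, by \eqref{nn}. Apply Lemma \ref{Lav} with $k=n-1$, $N=0$ and small $r$. We may take $\theta=C$ if $n=2$, and $\theta=C(\omega(Cr)+r)$ if $n\ge3$. By \eqref{one}, $\av{w'}\ge\kappa I$ for $|x'|\le R$, where $\kappa=c(r/\theta)^{n-2}\le1$. In both cases the ratio
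\begin{equation}\label{ratio}
\epsilon/\kappa=C\theta^{n-1}r^{3-n}=C\big(r^{\frac2n-1}\theta\big)^{n-1}r^{\frac2n}
\end{equation}
can be made as small as we please by a choice of $r$ independent of $u$.

The function $\av{u_n}$ of $x'$ has Lipschitz constant at most $C/r$. Mollifying it, we obtain a function $\psi$ on $\{|x'|\le R\}$ with $|\psi-\av{u_n}|\le\epsilon$ and with $C^2$ norm bounded in terms of the data and $r$. Set
\[
v(x)=\av u(x')+\sigma\big(\tfrac12R^2-|x'|^2\big)+\big(\psi(x')+C_*\sigma\big)x_n+\Lambda x_n^2,\qquad \sigma=c_*\kappa.
\]
Suppose that $\epsilon\le\sigma R^2/4$ and $\sigma\le C_*\sigma\le1$. On $\{x_n=0\}$, the gradient $Dv$ differs from $\av{Du}+(0,\dots,0,C_*\sigma)$ by at most $3\sigma$. So \eqref{av3}, obliqueness and \eqref{av2} give
\[
G(\cdot,u,Dv)\ge(cC_*-C)\sigma,\qquad (M_uv)'\ge(\tfrac12\kappa-CC_*\sigma)I
\]
there. We choose $C_*$ large, then $c_*$ small, and then $r$ by means of \eqref{ratio}, so that the inequalities just supposed are true and
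\[
G(\cdot,u,Dv)\ge\sigma,\qquad (M_uv)'\ge\tfrac14\kappa I\qquad\text{on }\{|x'|\le R,\ x_n=0\}.
\]

On this set $Dv$ does not depend on $\Lambda$. The remaining entries of $M_uv$ are $D_i\psi-A_{in}$ for $i<n$, and $2\Lambda-A_{nn}$. A large controlled $\Lambda$ therefore makes $M_uv\ge\frac18\kappa I$ there. For $0\le x_n\le R$, each of $u$, $v$, $Dv$ and $D^2v$ differs from its value at $(x',0)$ by at most a controlled multiple of $x_n$. Hence there is a controlled $s>0$ such that, in the closure of
\[
U=\{|x'|<R,\ 0\le x_n<s\},
\]
we have $M_uv\ge\frac1{16}\kappa I$, $|v|+|Dv|\le C$, and $v<u$ where $|x'|=R$. Also $(v-u)(0)\ge\sigma R^2/4$.

The set $\bar U\setminus U$ consists of the side $\{|x'|=R\}$, where $(v-u)_+=0$, and the top $\{x_n=s\}$, where $\W$ is bounded by Lemma \ref{Lint}. Return to the original coordinates and apply Lemma \ref{Lpog} and \eqref{nn}. We obtain a bound for $(v-u)_+^m\W$ in $U$. Since $v-u\ge\sigma R^2/8$ in a neighbourhood of controlled size of the boundary point, the theorem is proved.
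\end{proof}

\section{Existence and counterexamples}\label{S3}

The existence proof uses the method of continuity, as in \cite{JTX}, but starts from the subsolution. We need two known estimates. First, if $D^2u\ge-\mu_0(1+|Du|^2)I$ in $\Omega$ and $D_\nu u\ge-\sigma$ on $\partial\Omega$, then $|Du|$ is bounded in terms of $\mu_0,\sigma,\Omega$ and $\sup|u|$ \cite[Lemma 3.2]{JTX}. Second, for a smooth, concave, uniformly elliptic equation with a smooth oblique boundary condition, a $C^2(\bar\Omega)$ bound for solutions implies a $C^{2,\alpha}(\bar\Omega)$ bound for some $\alpha>0$ \cite{LieT}.

\begin{proof}[Proof of Theorem \ref{T2}]
We first recall the comparison principle. Let $u_1$ be an elliptic subsolution and $u_2$ a supersolution, in the sense of the theorem. A positive maximum of $u_1-u_2$ cannot occur on $\partial\Omega$, because $\varphi_z>0$. At a positive interior maximum, $Mu_2\ge Mu_1>0$. Near such a point, $u_1-u_2$ is thus a subsolution of a linear elliptic equation with non-positive zeroth order coefficient. By the strong maximum principle the set of maximum points is open, and so it reaches $\partial\Omega$, a contradiction. Hence $u_1\le u_2$. This gives uniqueness.

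For $0\le t\le1$, replace $B$ and $\varphi$ by
\[
B_t=\Big(t+(1-t)\frac{\det M\underline u}{B[\underline u]}\Big)B\ge B,\qquad
\varphi_t=\varphi+(1-t)\big(D_\nu\underline u-\varphi(\cdot,\underline u)\big)\ge\varphi.
\]
Then $\underline u$ solves the problem for $t=0$. For every $t$, it is a subsolution and $\bar u$ is a supersolution. Thus any elliptic solution $u_t$ lies between $\underline u$ and $\bar u$, and \eqref{QS} gives a bound for $Du_t$. As $\varphi_t\ge\varphi$, condition \eqref{weak} holds for $\varphi_t$ and $u_t$, and Theorem \ref{T1}(i) bounds $D^2u_t$. The equation is then uniformly elliptic, and we obtain a $C^{2,\alpha}(\bar\Omega)$ bound independent of $t$. The Schauder theory gives smoothness and bounds of all orders. So the set of $t$ for which the problem is solvable is closed. It is open because $A_z\ge0$, $B_z\ge0$ and $\varphi_z>0$ make the linearized problem invertible \cite[Theorem 6.31]{GT}.
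\end{proof}

Wang \cite{Wa} and Urbas \cite{U95} observed that Pogorelov's singular solution obstructs regularity for oblique problems with $A=0$. To prove Theorem \ref{T3}, we construct smooth solutions of one such equation which converge to a solution of Pogorelov's type. We then change variables so that the oblique direction becomes the normal.

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: a radial profile.} Let $k=n-1\ge2$, and consider
\begin{equation}\label{ode}
f'(\sigma)=\Big(k\int_0^1\rho^{k-1}f(\sigma\rho^2)\,d\rho\Big)^{1/k},\qquad f(0)=1.
\end{equation}
The $k$-th root is Lipschitz on $[1,\infty)$, so Picard iteration gives an increasing solution on $[0,\infty)$. It is smooth, by repeated differentiation. From $f'\le f^{1/k}$ we get $f\le C(1+\sigma)^{k/(k-1)}$. For a suitable $c>0$, the function $f_0=c\sigma^{k/(k-1)}$ solves the same equation with $f_0(0)=0$. As long as $f>f_0$ we have $f'>f_0'$, so $f>f_0$ everywhere. Therefore $f\asymp(1+\sigma)^{k/(k-1)}$ and, by \eqref{ode}, $f'\asymp(1+\sigma)^{1/(k-1)}$.

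Let $V(q)=f(|q|^2/2)$ on $\R^k$. In terms of the radius, \eqref{ode} says that $V'(\rho)^k=k\int_0^\rho t^{k-1}V(t)\,dt$, and so $\det D^2V=V$. The $k-1$ tangential eigenvalues of $D^2V$ equal $f'$, and the equation determines the radial one. This gives
\[
D^2V\asymp(1+|q|)^{\frac2{k-1}}I,\qquad 1+|DV|\asymp(1+|q|)^{\frac{k+1}{k-1}}.
\]
Let $\phi$ be the Legendre transform of $V$. For $0<\epsilon\le1$ and $Y\in\R^k$, put $\phi_\epsilon(Y)=\epsilon^{2-2/n}\phi(Y/\epsilon)$. These functions are smooth and radial, $\phi_\epsilon(0)=-\epsilon^{2-2/n}$, and
\begin{equation}\label{prof}
(Y\cdot D\phi_\epsilon-\phi_\epsilon)\det D^2\phi_\epsilon=1,\qquad D^2\phi_\epsilon\asymp(\epsilon+|Y|)^{-2/n}I.
\end{equation}
Since $2/n<1$, integration along segments shows that the $\phi_\epsilon$ are bounded in $C^{1,1-2/n}(\{|Y|\le1\})$. For $\frac18\le\rho=|Y|\le1$, both $\phi_\epsilon'$ and $\rho\phi_\epsilon'-\phi_\epsilon$ have uniform positive lower bounds. The equation
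\[
\phi_\epsilon''=(\rho/\phi_\epsilon')^{k-1}(\rho\phi_\epsilon'-\phi_\epsilon)^{-1}
\]
then gives uniform bounds for all derivatives there.

\emph{Step 2: an oblique problem.} Write $x=(y,t)\in\R^k\times\R$. On $\bar\Omega$ put
\[
s=\sqrt{1-t^2},\qquad Y=y/s,\qquad \hat u_\epsilon(x)=s\phi_\epsilon(Y).
\]
For $\xi=(\eta,\xi_n)$ and $\tilde\eta=\eta-s'(t)\xi_nY$, we compute
\[
D^2\hat u_\epsilon(\xi,\xi)=s^{-1}D^2\phi_\epsilon(\tilde\eta,\tilde\eta)+s^{-3}(Y\cdot D\phi_\epsilon-\phi_\epsilon)\xi_n^2.
\]
By \eqref{prof}, $\hat u_\epsilon$ is convex and
\begin{equation}\label{MA}
\det D^2\hat u_\epsilon=(1-t^2)^{-\frac{n+2}2}.
\end{equation}
The vector field $Z=(-ty,1-t^2)$ satisfies $D_ZY=0$ and $D_Zs=-ts$, so $D_Z\hat u_\epsilon=-t\hat u_\epsilon$.

Let $\chi(y)\ge0$ be smooth, equal to $0$ for $|y|\le\frac18$ and to $1$ for $|y|\ge\frac14$. On $\partial\Omega$, where $\nu=-2x$, define
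\[
\ell=\tfrac32t^2+\tfrac12\chi>0,\qquad \beta=-(tZ+\chi x)/\ell.
\]
Then $\beta\cdot\nu=1$ and $D_\beta\hat u_\epsilon=\gamma\hat u_\epsilon+\psi_\epsilon$, where
\[
\gamma=(t^2+\chi)/\ell\ge\tfrac23,\qquad \psi_\epsilon=-\chi(\hat u_\epsilon+x\cdot D\hat u_\epsilon)/\ell.
\]
By Step 1, the functions $\psi_\epsilon$ are bounded in $C^\infty(\partial\Omega)$.

\emph{Step 3: change of variables.} Extend the tangent field $\beta-\nu$ to $\R^n\setminus\{0\}$, homogeneously of degree one. Its flow $F_a$ preserves every sphere centred at the origin. Choose a smooth function $a(\rho)$ which vanishes near $0$ and equals $\frac12-\rho$ near $\frac12$. Then $\Psi(x)=F_{a(|x|)}(x)$ is a smooth diffeomorphism of $\bar\Omega$ with $|\Psi(x)|=|x|$. It is the identity on $\partial\Omega$ and near $0$, and $D_\nu\Psi=\beta$ on $\partial\Omega$. Set
\[
A_{ij}(x,p)=D_{ij}\Psi\cdot(D\Psi^T)^{-1}p,\qquad B=(\det D\Psi)^2\big(1-(\Psi^n)^2\big)^{-\frac{n+2}2}.
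\]
For every $C^2$ function $v$,
\begin{equation}\label{cov}
M(v\circ\Psi)=D\Psi^T\,(D^2v\circ\Psi)\,D\Psi.
\end{equation}
Taking $v=d=\frac12-|x|$ near $\partial\Omega$, we find $\K_{\tau\tau}=-2$. By \eqref{MA} and \eqref{cov}, $u_\epsilon=\hat u_\epsilon\circ\Psi$ is an elliptic solution of \eqref{eq}-\eqref{neu} with $\varphi=\gamma z+\psi_\epsilon$. These solutions are bounded in $C^{1,1-2/n}(\bar\Omega)$, and $|D^2u_\epsilon(0)|\ge c\epsilon^{-2/n}$. Along a sequence $\epsilon\to0$ we have $\psi_\epsilon\to\psi$ in $C^\infty$ and $u_\epsilon\to u_0$ in $C^1$. This proves (a).

For (b), the matrix $A$ is linear in $p$, so it is regular and satisfies \eqref{QS}. By \eqref{cov}, we may take $\underline u=K|x|^2-K'$, with $K$ and then $K'$ large. For $\bar u$ we take a large constant. Suppose that $u$ is an elliptic solution with $\varphi=\gamma z+\psi$. Then $u\circ\Psi^{-1}$ is a convex solution of \eqref{MA}, so $u-u_\epsilon$ attains its maximum and minimum on $\partial\Omega$. The boundary conditions at these points give
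\[
\sup|u-u_\epsilon|\le\tfrac32\sup|\psi-\psi_\epsilon|.
\]
Hence $u=u_0$. But $u_0(0)=0$, $Du_0(0)=0$ and, by \eqref{prof}, $u_0(y,0)\ge c|y|^{2-2/n}$ for small $y$. So $u_0\notin C^2(\Omega)$, a contradiction.
\end{proof}

The matrix $A$ in this example is generated by the cost function $c(x,y)=\Psi(x)\cdot y$. Thus the failure already occurs for optimal transportation equations.

\section{Oblique boundary value problems}\label{S4}

We conclude with the results for the nonlinear condition \eqref{obl}. They need neither strict regularity of $A$, as in \cite[Section 4]{JTX} and \cite{JT1}, nor uniform concavity or strong monotonicity, as in \cite{JT2}.

\begin{Theorem}\label{T4}
Let $\Omega,A,B$ be as in Theorem \ref{T1}, let $G$ satisfy \eqref{G}, and let $u\in C^4(\Omega)\cap C^3(\bar\Omega)$ be an elliptic solution of \eqref{eq}, \eqref{obl}. Then \eqref{main} holds in each of the following cases:
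\begin{itemize}
\item[(i)] $n=2$, and either \eqref{weak} or \eqref{unif} holds;
\item[(ii)] $n\ge3$, \eqref{unif} holds, $G$ is affine in $p$, and $Du$ has a modulus of continuity $\omega$ satisfying \eqref{mod};
\item[(iii)] $n\ge2$, \eqref{unif} holds, and some $v\in C^2(\bar\Omega)$ satisfies $M_uv\ge\delta I$ in $\Omega$, with $\delta>0$, and $G(\cdot,u,Dv)\ge0$ on $\partial\Omega$.
\end{itemize}
The constant depends on the data, on $\omega$ in case {\rm(ii)}, and on $\delta$ and $|v|_{1;\Omega}$ in case {\rm(iii)}.
\end{Theorem}

\begin{proof}
In cases (i) and (ii), Lemma \ref{Lnn} gives \eqref{nn}, and the proof of Theorem \ref{T1} applies as written.

In case (iii), let $\tilde d\in C^2(\bar\Omega)$ agree with $d$ near $\partial\Omega$. For small $t>0$ and large $K$, the function $\tilde v=v+t\tilde d+K$ satisfies $\tilde v\ge u+1$. It also satisfies \eqref{comp} on $U=\bar\Omega$, with a smaller $\delta$. Lemmas \ref{Lpog} and \ref{Lnn}(a) give
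\[
\sup_\Omega\W\le C\big(1+\sup_{\partial\Omega}w_{\beta\beta}\big)\le C\Big(1+\sup_\Omega\W^{\frac{n-2}{n-1}}\Big),
\]
and \eqref{main} follows.
\end{proof}

To recover \cite[Theorem 1.1]{JTX}, suppose that $A$ and $B$ are non-decreasing, that $G_z\le0$, and that $\bar u\in C^2(\bar\Omega)$ is a supersolution of \eqref{eq} which is elliptic on $\bar\Omega$ and satisfies \eqref{obl}. By the strong maximum principle and Hopf's lemma, either $u-\bar u$ is constant, in which case there is nothing to prove, or $u\le\bar u$. In the latter case $M_u\bar u\ge M\bar u>0$ and $G(\cdot,u,D\bar u)\ge0$, so (iii) applies with $v=\bar u$. That theorem therefore holds for every boundary operator satisfying \eqref{G} and $G_z\le0$.

\end{document}
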